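\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Psym}{\mathrm{Psym}}
\newcommand{\R}{\mathbb R}
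\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\sD}{\mathcal D}
\newcommand{\sS}{\mathcal S}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\Omc}{\overline\Omega}
\newcommand{\grad}{\nabla}
\newcommand{\T}{{\mathrm T}}
\newcommand{\e}{_{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{id}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf A}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
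\newcommand{\bc}{{\mathbf c}}\newcommand{\bee}{\mathbf e}
\newcommand{\bg}{\mathbf g}\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{{\mathbf u}}\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\oF}{\overline{\mathbf F}}
\newcommand{\ov}{{\overline{\mathbf v}}}

\begin{document}

\title[Local Uniqueness without Pointwise Bounds]
{BMO and Elasticity: Local Uniqueness without Pointwise Bounds;
A Sharp Condition on the Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lipschitz equilibrium of a compressible hyperelastic body, whose
Jacobian is bounded away from zero and whose second variation is
uniformly positive, is shown to be the only equilibrium in an entire
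$\BMO$-ball in strain space. The competing solution need not have a
bounded gradient or a Jacobian bounded away from zero, and neither
solution need be in tension. (For the mixed problem the given solution
is assumed to have bounded multiplicity.) The one constitutive
restriction is an inequality between the largest and smallest principal
Kirchhoff stresses. It permits exponential growth in the strain and an
arbitrarily fast blowup of the pressure in compression. Examples in
three dimensions, in which smooth equilibria accumulate in $\BMO$ at a
stable one, show that this inequality is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The use of $\BMO$ to prove uniqueness in Nonlinear Elasticity goes back
to John~\cite{Jo72}, who treated smooth solutions of the displacement
problem with uniformly small strains. Spector \& Spector~\cite{SS19}
included the mixed problem. They proved that a smooth equilibrium
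$\bu\e$ with uniformly positive second variation is isolated when
distance is measured by the $L^\infty$-norm of $\bC_\bv-\bC\e$, where
$\bC_\bv=(\grad\bv)^\T\grad\bv$ and $\bC\e=\bC_{\bu\e}$.

In \cite[Theorem~5.1]{SS20} the same authors replaced $L^\infty$ by
$\BMO$. They assume that the elasticity tensor is uniformly positive
definite at $\bu\e$ and that both $\bu\e$ and its competitor are, up to
a small error, in tension. They then exclude any other equilibrium
$\bv$ with $\|\bC_\bv-\bC\e\|_{\BMO(\Om)}<\delta(X)$ and
\begin{equation}\label{eq:X}
\|\bC_\bv\|_{\infty}<X,\qquad \det\grad\bv>X^{-1}\ \text{ a.e.}
\end{equation}
A ball in $\BMO$, however small, contains strains that are arbitrarily
large and strains that are arbitrarily close to singular. Since the
radius depends on $X$, this theorem does not produce a ball that is
free of other equilibria. Our purpose is to decide when there is such
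a ball.

Let $\tau_1\le\dots\le\tau_n$ be the eigenvalues of the Kirchhoff
stress, which is the Cauchy stress multiplied by the Jacobian. Our
condition is that, for some $\kappa\in(0,1)$, $a>0$, and $M>0$,
\begin{equation}\label{eq:T}
\tau_n\le\kappa\,\tau_1+Me^{a|\bC|}.
\end{equation}
This places no limit on the size of a compressive stress, provided the
compression is comparable in all directions. It holds, for example,
for the usual compressible neo-Hookean, Mooney--Rivlin, and Ogden
materials, no matter how fast the volumetric energy blows up (see
Remark~\ref{rem:materials}).

We prove in Theorem~\ref{thm:main} that, under \eqref{eq:T}, a
Lipschitz equilibrium with Jacobian bounded away from zero and
uniformly positive second variation is \emph{the only equilibrium in a
full $\BMO$-ball of strains}. The bounds \eqref{eq:X} are dropped, as
are the tension hypotheses and the positivity of the elasticity
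tensor. We also bound the distance from $\bu\e$ to any solution in the
ball by the difference of their loads. The displacement problem
requires nothing more. For the mixed problem we assume that $\bu\e$
has bounded multiplicity. This is not assumed in \cite{SS20}, but it
holds if $\bu\e$ is one-to-one almost everywhere or is $C^1$ on
$\Omc$. Nothing of the kind is asked of $\bv$.

One might hope that no constitutive condition is needed at all.
Theorem~\ref{thm:sharp} shows that this is false, even for smooth
solutions in tension. It also shows that, when $n=3$, \eqref{eq:T}
cannot be relaxed in any of the following ways: one cannot take
$\kappa=0$; one cannot let $a$ tend to infinity with $|\bC|$, however
slowly; and one cannot add a term that tends to infinity as
$\det\bC\to0$, however slowly.

Local minimality in $\BMO$-neighborhoods of the \emph{gradient} has
been studied by Kristensen \& Taheri~\cite{KT03}, Campos
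Cordero~\cite{Ca17}, and Spector \& Spector~\cite{SS21}, for integrands
that do not blow up as the Jacobian tends to zero. Other uniqueness
theorems rest on global convexity properties of the energy; see
Sivaloganathan \& Spector~\cite{SiS18}, Rosakis~\cite{Ro25}, and Campos
Cordero \& Kristensen~\cite{CK26}. No such property is used here.

In Sections~\ref{sec:prelim} and~\ref{sec:small} we show that
$\grad\bv-\grad\bu\e$ is small outside a set whose measure is
negligible in comparison with $\|\grad\bv-\grad\bu\e\|_2^2$. This is a
form of John's argument. It does not suffice, since the strain gives
no control of the stress on the exceptional set. In
Section~\ref{sec:NLE} we obtain that control from the equilibrium
equations. Here we use an idea that is familiar from the work of Fabes
\& Stroock~\cite{FS84}, Serre~\cite{Se18}, and Guerra, Rai\c t\u a, \&
Schrecker~\cite{GRS}: uniformly definite matrix fields with controlled
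divergence cannot concentrate. In Section~\ref{sec:unique} we prove
uniqueness by a truncation in the manner of Acerbi \&
Fusco~\cite{AF84}, which must now be Lipschitz with respect to the
possibly degenerate metric $\bC_\bv$. Section~\ref{sec:sharp} contains
the examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Om\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain
and $\sD\subset\partial\Om$ is nonempty and relatively open. We write
$\Sym_n$ and $\Psym_n$ for the symmetric and the positive-definite
symmetric matrices, $\bA:\bF=\tr(\bA\bF^\T)$, and $\av f_V$ for the
average of $f$ over $V$. Integrals and norms are over $\Om$ unless
otherwise indicated. The letters $c$ and $C$ denote positive constants
that may change from line to line.

For $\bx\in\Omc$ let $\Om_r(\bx):=\Omc\cap B_r(\bx)$, so that
$|\Om_r(\bx)|\ge c\min\{r,1\}^n$. Since $\partial\Om$ is Lipschitz,
there is a $\Lambda\ge1$ such that, for all $\bx$ and $r$,
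\begin{equation}\label{eq:cell}
\Om_r(\bx)\subset V\subset\Om_{\Lambda r}(\bx),
\end{equation}
where $V$ is either $\Omc$ or the image of $[0,r]^n$ under an
orientation-preserving $\Lambda$-bi-Lipschitz map. For $p>n$, Morrey's
inequality therefore gives
\begin{equation}\label{eq:Morrey}
\osc_{\Om_r(\bx)}\bw\le Cr\av{|\grad\bw|^p}_{\Om_{\Lambda r}(\bx)}^{1/p}.
\end{equation}

\subsection{Bounded Mean Oscillation}
As in \cite{SS20} we use the norm
\[
\|f\|_{\BMO(\Om)}:=\sup_{Q\Subset\Om}\av{|f-\av f_Q|}_Q+|\av f_\Om|,
\]
where $Q$ ranges over cubes with sides parallel to the axes. By the
extension theorem of Jones~\cite{Jo80} and the John--Nirenberg
inequality~\cite{JN61}, if $\|f\|_{\BMO(\Om)}\le\delta$, then
\begin{equation}\label{eq:JN}
\int_V\exp\big(c|f-\av f_V|/\delta\big)\le C|V|
\quad\text{for every }V=\Om_r(\bx),
\end{equation}
with $c$ and $C$ depending only on $\Om$. We also need a standard
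covering lemma.

\begin{lemma}\label{lem:cover}
Let $0\le f\in L^1(\Om)$ and $s>0$, and put
$I:=s^{-1}\int_{\{f>s/2\}}f$.
\begin{enumerate}
\item The union of all the sets $\Om_r(\bx)$ on which the average of
$f$ exceeds $s$ has measure at most $CI$.
\item If $\av f_\Om<s$, then almost all of $\{f>s\}$ is covered by
countably many sets $V_j=\Om_{r_j}(\bx_j)$ with $\av f_{V_j}\le s$ and
$\sum_j|V_j|\le CI$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\av f_V\ge s$, then $|V|\le2s^{-1}\int_{V\cap\{f>s/2\}}f$. Thus (1)
follows from Vitali's covering lemma. For (2), at each Lebesgue point
$\bx$ with $f(\bx)>s$ take the largest $r$ for which
$\av f_{\Om_r(\bx)}=s$. Select a disjoint subfamily by Vitali's lemma
and multiply its radii by five.
\end{proof}

\subsection{Strains and Geometric Rigidity}
We compare deformations with a fixed map $\bu$ of the following kind.

\begin{hypothesis}\label{hyp:u}
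The map $\bu:\Omc\to\R^n$ is $L$-Lipschitz, $L\ge1$, and
$\det\grad\bu\ge1/L$ a.e. If $\sD\ne\partial\Om$, then there is also an
$N$ such that almost every point of $\R^n$ has at most $N$ preimages
under $\bu$.
\end{hypothesis}

The admissible deformations and the variations are
\begin{align*}
\AD&:=\{\bv\in W^{1,2}(\Om;\R^n):\det\grad\bv>0\text{ a.e.},\
\bv=\bu\text{ on }\sD\},\\
\Var&:=\{\bw\in W^{1,2}(\Om;\R^n):\bw=\mathbf0\text{ on }\sD\}.
\end{align*}
For $\bv\in\AD$ we set
\[
\bE:=\bC_\bv-\bC_\bu,\qquad \bH:=\grad\bv-\grad\bu,\qquad
\bG:=\grad\bv(\grad\bu)^{-1}.
\]
If $\bE\in\BMO(\Om)$, then $\bv\in W^{1,p}$ for every finite $p$, and we
take $\bv$ to be continuous on $\Omc$.

\begin{lemma}\label{lem:mult}
Let $\bu$ satisfy Hypothesis~\ref{hyp:u}.
\begin{enumerate}
\item There is an $N$ such that, whenever $\bx\in\Omc$ and
$B_{2r}(\bx)\cap\sD=\varnothing$, almost every point has at most $N$
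preimages in $\Om_r(\bx)$.
\item No affine subspace of dimension $n-2$ contains $\bu(\sD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sD=\partial\Om$. In (1) we then have
$B_{2r}(\bx)\subset\Om$. The map $\bu$ has bounded length distortion,
and Martio \& V\"ais\"al\"a~\cite[\S4]{MV88} prove that the
multiplicity in $B_r$ of such a map of $B_{2r}$ is bounded in terms of
$n$ and $L$. If (2) failed, some component of $\bu$ would be constant
on $\partial\Om$, which would give $\int\det\grad\bu=0$.

Suppose that $\sD\ne\partial\Om$. Then (1) is assumed. If (2) failed,
the $\rho$-neighborhood of $\sD$ in $\Om$, which has measure at least
$c\rho$, would be mapped into a set of measure at most $C\rho^2$. For
small $\rho$ this contradicts the area formula.
\end{proof}

We shall use the rigidity estimate of Friesecke, James, \&
M\"uller~\cite[Theorem~3.1]{FJM02}: for a ball $D$ and
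$\bz\in W^{1,2}(D;\R^n)$,
\begin{equation}\label{eq:FJM}
\min_{\bR\in\SO(n)}\int_D|\grad\bz-\bR|^2
\le C\int_D\dist^2(\grad\bz,\SO(n)).
\end{equation}
We also use the following facts (see \cite[Chapters I and II]{Ri93}).
A Lipschitz map whose Jacobian has a positive lower bound is
quasiregular, and hence discrete, open, and sense preserving. It is a
local homeomorphism on a connected open set of full measure. On an
open set where it is one-to-one its inverse is quasiconformal, and so,
having a bounded gradient, is locally Lipschitz. The next lemma is a
compactness statement of the type considered by Lorent~\cite{Lo13}.

\begin{lemma}\label{lem:rigid}
Let $\bu$ satisfy Hypothesis~\ref{hyp:u}. For every $\omega>0$ there is
an $s>0$ such that, for all $\bv\in\AD$, $\bx\in\Omc$, and $r>0$,
\[
\av{|\bE|}_{\Om_{\Lambda r}(\bx)}\le s\quad\Longrightarrow\quad
\min_{\bR\in\SO(n)}\av{|\bG-\bR|}_{\Om_r(\bx)}\le\omega .
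\]
\end{lemma}

\begin{proof}
By \eqref{eq:cell}, a change of variables, and a rescaling, it suffices
to prove the following. Let $U$ be $\Om$ or the unit cube. Let $\bu_k$
be uniformly Lipschitz on $U$ with $\det\grad\bu_k\ge c$, and let
$\bv_k\in W^{1,2}$ satisfy $\det\grad\bv_k>0$ a.e.\ and
$\bC_{\bv_k}-\bC_{\bu_k}\to\mathbf0$ in $L^1(U)$. Then a subsequence of
$\bG_k:=\grad\bv_k(\grad\bu_k)^{-1}$ converges in $L^1(U)$ to a
constant rotation.

First, $\dist^2(\bG_k,\SO(n))\le C|\bG_k^\T\bG_k-\bI|\to0$ in $L^1$.
After adding constants and passing to a subsequence,
$\bu_k\to\bu_\infty$ uniformly. The weak continuity of the Jacobian
gives $\det\grad\bu_\infty\ge c$. Let $U'$ be the connected open set of
full measure on which $\bu_\infty$ is a local homeomorphism.

Given $\bx\in U'$, choose a ball $B\ni\bx$ on whose closure
$\bu_\infty$ is one-to-one, and a ball $D$ centered at
$\bu_\infty(\bx)$ whose closure misses $\bu_\infty(\partial B)$. For
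large $k$ the degree of $\bu_k|_B$ equals one on $D$. Hence $\bu_k$ maps
$B\cap\bu_k^{-1}(D)$ homeomorphically onto $D$, with a Lipschitz inverse.
These sets contain a fixed neighborhood of $\bx$. If we apply
\eqref{eq:FJM} to $\bv_k\circ\bu_k^{-1}$, we obtain rotations $\bR_k$
such that $\bG_k-\bR_k\to\mathbf0$ in $L^2$ on that neighborhood.

The rotations that belong to overlapping neighborhoods differ by
$o(1)$. Since $U'$ is connected, a single sequence $\bR_k$ serves for
all of them, and $\bG_k-\bR_k\to\mathbf0$ in measure on $U$. The claim
follows because $\bG_k$ is bounded in $L^2$ and $\SO(n)$ is compact.
\end{proof}

\section{Strain Differences that are Small in $\BMO$}\label{sec:small}

The following estimate takes the place of the interpolation inequality
that is used in \cite{SS19,SS20}.

\begin{proposition}\label{prop:tail}
Let $\bu$ satisfy Hypothesis~\ref{hyp:u}. For all $a,t,\eta>0$ there is
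a $\delta>0$ such that every $\bv\in\AD$ with
$\|\bE\|_{\BMO(\Om)}<\delta$ satisfies
\[
\int_{\{|\bH|>t\}}e^{a|\bC_\bv|}\le\eta\int|\bH|^2 .
\]
\end{proposition}

\begin{proof}
We write $o(1)$ for a quantity that tends to zero with $\delta$,
uniformly in $\bv$. We first show that, for every fixed $s>0$,
\begin{equation}\label{eq:Etail}
\int_{\{|\bE|>2s\}}e^{a|\bE|}\le o(1)\int|\bH|^2 .
\end{equation}
For small $\delta$ we have $\av{|\bE|}_\Om\le C\delta<s$. Let $V_j$ be
given by Lemma~\ref{lem:cover}(2) for $|\bE|$ and $s$. Since
$|\bE|\le2L|\bH|+|\bH|^2$, we have $|\bE|\le C_s|\bH|^2$ wherever
$|\bE|>s/2$. Hence $\sum|V_j|\le C_s\int|\bH|^2$. On
$V_j\cap\{|\bE|>2s\}$ the function $z:=|\bE-\av\bE_{V_j}|$ satisfies
$z\ge|\bE|/2>s$. If $4a\delta\le c$, it follows that
$e^{a|\bE|}\le e^{-cs/(2\delta)}e^{cz/\delta}$ there. Now
\eqref{eq:JN} yields \eqref{eq:Etail}.

Next let $f:=|\bG-\bI|$, so that $|\bH|/L\le f\le C|\bH|$. By
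Lemma~\ref{lem:rigid} there is a rotation $\bR$ with
$\|\grad\bv-\bR\grad\bu\|_1=o(1)$. The Poincar\'e and trace
inequalities and the boundary condition give
\[
\min_{\bc\in\R^n}\|(\bI-\bR)\bu-\bc\|_{L^1(\sD)}=o(1).
\]
The left side is a continuous function of $\bR$. By
Lemma~\ref{lem:mult}(2) it vanishes only at $\bR=\bI$, since any other
rotation fixes a subspace of dimension at most $n-2$. Therefore
$\av f_\Om=o(1)$.

Put $t':=t/(3L)$, and now let $V_j=\Om_{r_j}(\bx_j)$ be given by
Lemma~\ref{lem:cover}(2) for $f$ and $t'$. Then
$\sum|V_j|\le C_t\int|\bH|^2$. Let $\omega\in(0,t')$ and take $s$ from
Lemma~\ref{lem:rigid}. If $\av{|\bE|}_{\Om_{\Lambda r_j}(\bx_j)}\le s$,
there is a rotation $\bR_j$ with $\av{|\bG-\bR_j|}_{V_j}\le\omega$. Then
$|\bR_j-\bI|\le2t'$, and so
$|V_j\cap\{f>3t'\}|\le\omega|V_j|/t'$. The union of the remaining $V_j$
is estimated by Lemma~\ref{lem:cover}(1). In view of \eqref{eq:Etail},
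\[
|\{|\bH|>t\}|\le C_t\,\omega\int|\bH|^2
+\frac Cs\int_{\{|\bE|>s/2\}}|\bE|
\le\big(C_t\,\omega+o(1)\big)\int|\bH|^2 .
\]
Finally,
\[
\int_{\{|\bH|>t\}}e^{a|\bC_\bv|}
\le C|\{|\bH|>t\}|+C\int_{\{|\bE|>1\}}e^{a|\bE|}.
\]
We choose first $\omega$ and then $\delta$ small.
\end{proof}

The same covering gives a Korn inequality. We need it only to compare
our hypotheses with those of \cite{SS20}.

\begin{lemma}\label{lem:Korn}
If $\bu$ satisfies Hypothesis~\ref{hyp:u}, then
$\|\grad\bw\|_2\le
C\|(\grad\bu)^\T\grad\bw+(\grad\bw)^\T\grad\bu\|_2$ for all
$\bw\in\Var$.
\end{lemma}

\begin{proof}
Put $\bA:=\grad\bw(\grad\bu)^{-1}$ and $h:=|\bA+\bA^\T|$. We must show
that $\|\bA\|_2\le C\|h\|_2$. Repeat the proof of Lemma~\ref{lem:rigid}
with Korn's inequality in $L^{3/2}(D)$ in place of \eqref{eq:FJM}. It
shows that, if $h_k\to0$ in $L^{3/2}(U)$, then along a subsequence
$\bA_k-\bW_k\to\mathbf0$ in measure for some constant skew matrices
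$\bW_k$.

By homogeneity, each $\omega\in(0,\frac12)$ therefore has an $s>0$ with
the following property. If
$\av{h^{3/2}}_{\Om_{\Lambda r}(\bx)}\le st^{3/2}$, then
$|\bA-\bW|\le t$, for some constant $\bW$, outside a subset of
$\Om_r(\bx)$ of relative measure $\omega$. If also
$\av{|\bA|}_{\Om_r(\bx)}\le t$, then $|\bW|\le3t$. Thus, for
$t>\av{|\bA|}_\Om$, Lemma~\ref{lem:cover} gives
\[
|\{|\bA|>4t\}|\le\frac{C\omega}t\int_{\{|\bA|>t/2\}}|\bA|
+\frac{C}{st^{3/2}}\int_{\{2h^{3/2}>st^{3/2}\}}h^{3/2}.
\]
Multiply by $t$, integrate in $t$, and take $\omega$ small. The result
is $\|\bA\|_2\le C\|h\|_2+C\|\bA\|_1$.

If the lemma were false, there would be $\bw_k\in\Var$ with
$\|\bA_k\|_2=1$ and $\|h_k\|_2\to0$. A subsequence of $\bA_k$ would
converge in measure, and hence in $L^1$, to a skew matrix $\bW$, and
$\bW\neq\mathbf0$ by the last inequality. Then $\bW\bu$ would be
constant on $\sD$, contrary to Lemma~\ref{lem:mult}(2).
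\end{proof}

\section{Nonlinear Elasticity}\label{sec:NLE}

\subsection{The Constitutive Relation}
Our regularity assumptions on the stored energy are those of
\cite{SS20}.

\begin{hypothesis}\label{hyp:W}
The function $\sigma:\Omc\times\Psym_n\to[0,\infty)$ is $C^3$ in $\bC$
for a.e.~$\bx$. Its $\bC$-derivatives $D^k\sigma$, $0\le k\le3$, are
measurable, and are bounded on $\Omc\times\mathcal K$ for each compact
$\mathcal K\subset\Psym_n$.
\end{hypothesis}

For $\det\bF>0$ and $\bC=\bF^\T\bF$ we put
$W(\bx,\bF):=\sigma(\bx,\bC)$ and, suppressing $\bx$,
\[
\bK:=2D\sigma(\bC),\qquad \bS:=\bF\bK=DW(\bF),\qquad
\btau:=\bF\bK\bF^\T,\qquad \CC:=4D^2\sigma(\bC).
\]
These are the second and first Piola--Kirchhoff stresses, the
Kirchhoff stress, and the elasticity tensor. We say that a deformation
$\bv$ \emph{satisfies \eqref{eq:T}} if the eigenvalues of
$\btau(\bx,\grad\bv(\bx))$ do so, with $\bC=\bC_\bv(\bx)$, for
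a.e.~$\bx$.

\begin{remark}\label{rem:materials}
1.~For every material, the bounds \eqref{eq:X} imply \eqref{eq:T} with
$M=M(X)$.

2.~Let $W=W_0(\bx,\bF)+h(J)$, $J=\det\bF$. Suppose that the Kirchhoff
stress $\btau_0$ of $W_0$ satisfies $|\btau_0|\le Ce^{a|\bC|}$ and that
$Jh'(J)$ is bounded \emph{above} by a polynomial in $J$. Since
$\btau=\btau_0+Jh'(J)\bI$,
\[
\tau_n-\kappa\tau_1\le2|\btau_0|+(1-\kappa)Jh'(J).
\]
Thus \eqref{eq:T} holds for all $\bF$, with no restriction on how fast
$h'(J)\to-\infty$ as $J\to0$. One may take for $W_0$ any finite linear
combination of the functions $\tr\bC^\alpha$ and $\tr(\cof\bC)^\beta$
with positive exponents.
\end{remark}

\subsection{Equilibrium Solutions}
Let $\sS:=\partial\Om\setminus\overline\sD$. Dead loads
$\bb\in L^2(\Om;\R^n)$ and $\bs\in L^2(\sS;\R^n)$ determine the energy
\[
\E(\bv):=\int\big[W(\grad\bv)-\bb\cdot\bv\big]-\int_\sS\bs\cdot\bv
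\ \in(-\infty,\infty],\qquad\bv\in\AD .
\]

\begin{definition}\label{def:eq}
A deformation $\bv\in\AD$ is an \emph{equilibrium} for $(\bb,\bs)$ if
$\btau(\grad\bv)\in L^1$ and
\begin{equation}\label{eq:EE}
\int\bS(\grad\bv):\grad\bphi=\int\bb\cdot\bphi+\int_\sS\bs\cdot\bphi
\end{equation}
for every $\bphi\in\Var$ with $\grad\bphi(\grad\bv)^{-1}\in L^\infty$.
\end{definition}

The first integrand equals $\btau:[\grad\bphi(\grad\bv)^{-1}]$ and so is
integrable. The definition is modeled on the spatial form of the
equations in Ball~\cite{Ba02}. It includes every weak solution in the
usual sense, for which $\bS(\grad\bv)\in L^2$ and \eqref{eq:EE} holds on
all of $\Var$.

From now on $\bu=\bu\e$ satisfies Hypothesis~\ref{hyp:u} and is a weak
solution, in the usual sense, for $(\bb,\bs)$. We write
$\bS\e:=\bS(\grad\bu\e)$ and $\A:=D^2W(\grad\bu\e)$; both are bounded.
The second variation is \emph{uniformly positive} if, for some $k>0$,
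\begin{equation}\label{eq:SV}
\int\grad\bw:\A[\grad\bw]\ge k\int|\grad\bw|^2
\quad\text{for all Lipschitz }\bw\in\Var .
\end{equation}
This inequality extends to every $\bw\in\Var$ that is continuous on
$\Omc$. To see this, replace each component $w_i$ by
$\operatorname{sgn}(w_i)(|w_i|-\eps)_+$, which vanishes near
$\overline\sD$, and then approximate by smooth functions.

Fix $t_1\in(0,1]$ such that $\det(\grad\bu\e+\bH)\ge1/(2L)$ whenever
$|\bH|\le t_1$. For such $\bH$, Taylor's theorem gives
\begin{gather}
W(\grad\bu\e+\bH)\ge W(\grad\bu\e)+\bS\e:\bH+\tfrac12\bH:\A[\bH]
-C|\bH|^3,\label{eq:Tay1}\\
\big(\bS(\grad\bu\e+\bH)-\bS\e\big):\bH\ge\bH:\A[\bH]-C|\bH|^3.
\label{eq:Tay2}
\end{gather}
Since $W\ge0$, \eqref{eq:Tay1} remains true, with a larger $C$, for all
$\bH$ with $\det(\grad\bu\e+\bH)>0$.

\subsection{Multiaxial Compression}
Let $\bv\in\AD$, with $\bE\in\BMO(\Om)$, be an equilibrium for loads
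$(\bb',\bs')$. By the Poincar\'e and trace inequalities and the Riesz
representation theorem, there is a matrix field $\bL$ such that
\begin{gather}
\|\bL\|_2\le C\big(\|\bb'-\bb\|_2+\|\bs'-\bs\|_{L^2(\sS)}\big),
\label{eq:L}\\
\int\bS(\grad\bv):\grad\bphi=\int(\bS\e+\bL):\grad\bphi\label{eq:diff}
\end{gather}
for every $\bphi$ allowed in Definition~\ref{def:eq}. We put
\[
\Phi:=e^{a|\bC_\bv|}+|\bL|^2,\qquad\text{so that}\quad
|\bS\e+\bL|\,|\grad\bv|\le C\Phi .
\]
The next result bounds the stress on a region in which the strongly
deformed material occupies a small part of the deformed volume.

\begin{lemma}\label{lem:stress}
Suppose in addition that $\bv$ satisfies \eqref{eq:T}, and let
$\theta=\theta(n,\kappa)$ be given by Lemma~\ref{lem:field}. Let $U$ be
a connected component of $\{\bx\in\Omc:|\bv(\bx)-\by_0|<3\rho\}$ such
that
\[
U\cap\sD=\varnothing,\qquad
\int_{U\cap\{|\bH|>t_1\}}\det\grad\bv<\theta\rho^n .
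\]
Then, with $U':=U\cap\{|\bv-\by_0|<\rho\}$ and a constant $C$ that is
independent of $\bv$ and $U$,
\[
\int_{U'}|\btau(\grad\bv)|\le C\int_U\Phi .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let
$A:=U\cap\{|\bH|>t_1\}$ and define
\[
\bP:=\frac{Me^{a|\bC_\bv|}}{1-\kappa}\,\bI-\btau\ \text{ on }A,
\qquad\bP:=\mathbf0\ \text{ on }U\setminus A .
\]
Then $\bP\in L^1(U)$ and $|\btau+\bP|\le C\Phi$ on $U$. Moreover,
\eqref{eq:T} says precisely that $\bP$ lies in the cone $\Gamma_\kappa$
of Lemma~\ref{lem:field}.

Let $K\subset A\cap\Om$ be compact. Since $\bv\in W^{1,p}$ with $p>n$,
the area formula shows that the compact set $Z:=(\bv(K)-\by_0)/\rho$
has measure less than $\theta$. Take $\bpsi$ from
Lemma~\ref{lem:field}, and let $\bphi:=\rho\,\bpsi((\bv-\by_0)/\rho)$ on
$U$ and $\bphi:=\mathbf0$ elsewhere. The set $U$ is relatively open and
$\bphi$ vanishes near its relative boundary, where
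$|\bv-\by_0|=3\rho$. Hence $\bphi\in\Var$, and
$\grad\bphi(\grad\bv)^{-1}=\grad\bpsi((\bv-\by_0)/\rho)$ on $U$. By
Lemma~\ref{lem:field} and \eqref{eq:diff},
\[
\int_{K\cap U'}|\bP|-C\int_{A\setminus K}|\bP|
\le\int_U\bP:\big[\grad\bphi(\grad\bv)^{-1}\big]\le C\int_U\Phi .
\]
The constants do not depend on $K$, so we may let
$|A\setminus K|\to0$.
\end{proof}

\section{Uniqueness in $\BMO$ Neighborhoods}\label{sec:unique}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\sigma$ satisfy Hypothesis~\ref{hyp:W}. Suppose that $\bu\e$ is a
weak solution for the loads $(\bb,\bs)$ that satisfies
Hypothesis~\ref{hyp:u} and \eqref{eq:SV}.
\begin{enumerate}
\item[(a)] There is a $\delta>0$ such that every $\bv\in\AD$ with
\begin{equation}\label{eq:ball}
\|\bC_\bv-\bC\e\|_{\BMO(\Om)}<\delta
\end{equation}
satisfies $\E(\bv)\ge\E(\bu\e)+\frac k4\|\grad\bv-\grad\bu\e\|_2^2$.
\item[(b)] Fix $\kappa\in(0,1)$ and $a,M>0$. There are $\delta>0$ and
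$C$ such that every equilibrium $\bv\in\AD$ for loads $(\bb',\bs')$
that satisfies \eqref{eq:T} and \eqref{eq:ball} also satisfies
\[
\|\bv-\bu\e\|_{W^{1,2}(\Om)}\le
C\big(\|\bb'-\bb\|_2+\|\bs'-\bs\|_{L^2(\sS)}\big).
\]
\end{enumerate}
In particular, if the material satisfies \eqref{eq:T} for a.e.~$\bx$
and all $\bF$, then $\bu\e$ is the only equilibrium for $(\bb,\bs)$ in
the ball \eqref{eq:ball}.
\end{theorem}

\begin{remark}
1.~Part (a) needs no growth condition. Its conclusion implies
\eqref{eq:SV}, with $k/2$ in place of $k$, so that hypothesis is
necessary for it.

2.~If one considers only competitors that obey \eqref{eq:X}, and lets
$\delta$ depend on $X$, then one can take $\bphi=\bv-\bu\e$ in Step~3
below and omit Steps~1 and~2. For that statement, and for (a), the
bound on the multiplicity enters only through
Lemma~\ref{lem:mult}(2), which is a condition on the boundary data.
\end{remark}

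\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bw:=\bv-\bu\e$, so that $\bH=\grad\bw$, and let $o(1)$ have the
same meaning as before. For every $t>0$ we have
$\int|\bH|^3\le t\int|\bH|^2+C\int_{\{|\bH|>t\}}e^{|\bC_\bv|}$. Hence
Proposition~\ref{prop:tail} gives
\begin{equation}\label{eq:cubic}
\int|\bH|^3\le o(1)\int|\bH|^2 .
\end{equation}
Since $\bu\e$ is a weak solution,
$\E(\bv)-\E(\bu\e)=\int[W(\grad\bv)-W(\grad\bu\e)-\bS\e:\bH]$. Part (a)
now follows from \eqref{eq:Tay1}, \eqref{eq:SV}, and \eqref{eq:cubic}.

To prove (b), fix $p:=n+1$ and a number $t_0\in(0,t_1]$, which will be
chosen in Step~1 independently of $\bv$ and $\delta$. Define the
relatively open set
\[
O:=\Big\{\bx\in\Omc:\ \sup_{r>0}\av{|\bH|^p}_{\Om_r(\bx)}>t_0^p\Big\}.
\]
Then $|\bH|\le t_0$ a.e.\ outside $O$. By Lemma~\ref{lem:cover}(1) and
Proposition~\ref{prop:tail},
\begin{equation}\label{eq:O}
\int_Oe^{a|\bC_\bv|}\le C\int_{\{|\bH|>t_0/2\}}e^{a|\bC_\bv|}
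\le o(1)\int|\bH|^2 .
\end{equation}
Since $\int|\bH|^2\le C$ for $\delta\le1$, we may assume that
$O\ne\Omc$. Let $d(\bx):=\dist(\bx,\Omc\setminus O)$. If $\bx\in O$ and
$r\ge d(\bx)$, then $\Om_r(\bx)\subset\Om_{2r}(\bz)$ for some
$\bz\notin O$. Therefore, by \eqref{eq:Morrey},
\begin{equation}\label{eq:osc}
\int_{\Om_r(\bx)}|\bH|^p\le C_0t_0^pr^n,\qquad
\osc_{\Om_r(\bx)}\bw\le C_0t_0r\qquad(\bx\in O,\ r\ge d(\bx)),
\end{equation}
where $C_0$ depends only on $\Om$.

\smallskip
\emph{Step 1: The stress on $O$.}
Let $\gamma\in(0,\frac1{16})$ be small, put
$\beta:=\gamma/(8L\Lambda)$, and require that $C_0t_0\le\gamma/4$. By
the Whitney covering lemma there are points $\bx_j\in O$, with
$d_j:=d(\bx_j)$, such that the sets $\Om_{\beta d_j}(\bx_j)$ cover $O$,
while the sets $\Om_{d_j/2}(\bx_j)$ are locally finite in $O$ and have
overlap at most $C(n,\beta)$. Let
\[
\sJ:=\{j:B_{d_j}(\bx_j)\cap\sD=\varnothing\},\qquad\rho_j:=\gamma d_j .
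\]
For $j\in\sJ$ let $U_j$ be the component of
$\{|\bv-\bv(\bx_j)|<3\rho_j\}$ that contains $\bx_j$, and let
$U_j':=U_j\cap\{|\bv-\bv(\bx_j)|<\rho_j\}$. We claim that
\begin{equation}\label{eq:incl}
\Om_{\beta d_j}(\bx_j)\subset U_j\cap\{|\bv-\bv(\bx_j)|<\rho_j/2\},
\qquad U_j\subset\Om_{d_j/2}(\bx_j).
\end{equation}

By \eqref{eq:cell}, $\Om_{\beta d_j}(\bx_j)$ lies in a connected subset
of $\Om_{\Lambda\beta d_j}(\bx_j)$. On the latter set
$|\bv-\bv(\bx_j)|\le L\Lambda\beta d_j+C_0t_0d_j<\rho_j/2$. This proves
the first inclusion.

Suppose that the second fails. Being connected, $U_j$ then contains
points $\bz_i$ with $|\bz_i-\bx_j|=2i\rho_j$ for
$1\le i\le1/(8\gamma)$. By \eqref{eq:osc},
$|\bu\e(\bz_i)-\bu\e(\bx_j)|\le4\rho_j$. The sets $\Om_{\rho_j}(\bz_i)$
are disjoint subsets of $\Om_{d_j/2}(\bx_j)$ of total measure at least
$c\rho_j^n/\gamma$, and $\bu\e$ maps all of them into one ball of radius
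$(4+L)\rho_j$. The area formula and Lemma~\ref{lem:mult}(1) give
$c/(L\gamma)\le CN(4+L)^n$. We fix $\gamma$ so small that this is false.
Thus \eqref{eq:incl} holds.

On $\{|\bH|>t_1\}$ we have $\det\grad\bv\le C|\bH|^p$. By
\eqref{eq:osc} and \eqref{eq:incl} we can now fix $t_0$ so small that
\[
\int_{U_j\cap\{|\bH|>t_1\}}\det\grad\bv\le Ct_0^pd_j^n<\theta\rho_j^n .
\]
Lemma~\ref{lem:stress} applies to each $U_j$, and the bounded overlap
yields
\begin{equation}\label{eq:tauO}
\sum_{j\in\sJ}\int_{U_j'}|\btau(\grad\bv)|\le C\int_O\Phi .
\end{equation}

\smallskip
\emph{Step 2: A truncation of $\bw$.}
Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. For
$j\in\sJ$ let $\chi_j:=\chi((\bv-\bv(\bx_j))/\rho_j)$ on $U_j$ and
$\chi_j:=0$ elsewhere, and put
\[
\eta_j:=\frac{\chi_j}{\max\{1,\sum_{i\in\sJ}\chi_i\}},\qquad
\bphi:=\begin{cases}\sum_{j\in\sJ}\eta_j\bw(\bx_j)&\text{in }O,\\
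\bw&\text{in }\Omc\setminus O.\end{cases}
\]
The $\eta_j$ are continuous and belong to $W^{1,p}$. Since
$d_j/2\le d\le3d_j/2$ on $U_j$, the chain rule gives
$|(\grad\bv)^{-\T}\grad\eta_j|\le C/d$.

Consider $\bx\in\Om_{\beta d_i}(\bx_i)$. By \eqref{eq:osc},
$|\bw(\bx_j)-\bw(\bx)|\le Cd(\bx)$ whenever $\bx\in U_j$. If $i\in\sJ$,
then $\sum\eta_j=1$ near $\bx$ by \eqref{eq:incl}, and so
$\grad\bphi=\sum(\bw(\bx_j)-\bw)\otimes\grad\eta_j$ there. If
$i\notin\sJ$, then $\bw$ vanishes at a point of $\sD$ within distance
$4d(\bx)$ of $\bx$, and so $|\bw(\bx)|\le Cd(\bx)$ by \eqref{eq:osc}.
In both cases we find that
\begin{equation}\label{eq:phi}
|\bphi-\bw|\le Cd\ \text{ in }O,\qquad
|\grad\bphi(\grad\bv)^{-1}|\le C\ \text{ a.e.\ in }O .
\end{equation}
Thus $\bphi-\bw$ is continuous on $\Omc$, vanishes outside $O$, and has
a gradient in $L^p(O\cap\Om)$. It follows that $\bphi\in W^{1,p}(\Om)$
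and that $\grad\bphi=\bH$ a.e.\ outside $O$, where $\bH$ and
$(\grad\bv)^{-1}$ are bounded. Also $\bphi=\mathbf0$ on $\sD$, since no
$U_j$ meets $\sD$. Hence $\bphi$ is allowed in \eqref{eq:diff}.

Finally, $\grad\bphi=\mathbf0$ a.e.\ in $O\setminus\bigcup_jU_j'$.
Therefore \eqref{eq:tauO} and \eqref{eq:phi} give
\begin{equation}\label{eq:bad}
\int_O\big|\big(\bS(\grad\bv)-\bS\e-\bL\big):\grad\bphi\big|
\le C\int_O\Phi .
\end{equation}

\smallskip
\emph{Step 3: Conclusion.}
By \eqref{eq:diff} and \eqref{eq:bad},
\[
\int_{\Om\setminus O}\big(\bS(\grad\bv)-\bS\e\big):\bH
\le\|\bL\|_2\|\bH\|_2+C\int_O\Phi .
\]
We use \eqref{eq:Tay2} outside $O$, the bound $|\bH:\A[\bH]|\le C\Phi$
in $O$, and \eqref{eq:SV} to deduce that
\[
k\|\bH\|_2^2\le C\int|\bH|^3+C\int_Oe^{a|\bC_\bv|}
+C\|\bL\|_2^2+\|\bL\|_2\|\bH\|_2 .
\]
By \eqref{eq:cubic} and \eqref{eq:O}, the first two terms on the right
add up to at most $\frac k2\|\bH\|_2^2$ when $\delta$ is small. Hence
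$\|\bH\|_2\le C\|\bL\|_2$. Part (b) follows from \eqref{eq:L} and
Poincar\'e's inequality.
\end{proof}

\subsection{Bodies in Tension}
In the setting of \cite{SS20} the theorem takes the following form. No
sign condition is imposed on the stress of the competitor.

\begin{corollary}
Let $\sigma$ and the weak solution $\bu\e$ satisfy
Hypotheses~\ref{hyp:W} and~\ref{hyp:u}. Suppose that, for some $c_0>0$,
$\bP:\CC(\bx,\bC\e(\bx))[\bP]\ge c_0|\bP|^2$ for all $\bP\in\Sym_n$ and
a.e.~$\bx$. There is a $c_1=c_1(\bu\e,\Om,\sD)>0$ such that, if
$\bK(\bx,\bC\e(\bx))\ge-c_0c_1\bI$ a.e., then all the conclusions of
Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
With $\bP=(\grad\bu\e)^\T\grad\bw+(\grad\bw)^\T\grad\bu\e$ we have
\[
\grad\bw:\A[\grad\bw]=\bK:[(\grad\bw)^\T\grad\bw]+\tfrac14\bP:\CC[\bP].
\]
Thus \eqref{eq:SV} follows from Lemma~\ref{lem:Korn}.
\end{proof}

\section{Sharpness of the Condition on the Stress}\label{sec:sharp}

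In this section $\Om$ is the unit ball in $\R^3$, $\sD=\partial\Om$,
$\bb=\mathbf0$, and $\bu\e=\id$.

\begin{theorem}\label{thm:sharp}
Let $\omega:(0,\infty)\to[1,\infty)$ be nondecreasing and unbounded.
For each of the two conditions
\begin{enumerate}
\item[(a)] $-M-\omega(1/\det\bC)\le\tau_1\le\tau_3\le M(1+|\bC|)$,
\item[(b)] $0<\tau_1\le\tau_3\le M|\bC|+\exp\big(|\bC|\,\omega(|\bC|)\big)$,
\end{enumerate}
there are an $M>0$ and a stored energy $\sigma$ that satisfies
Hypothesis~\ref{hyp:W}, obeys that condition for all $\bx$ and $\bF$,
and has the following properties. First, $\bK(\bx,\bI)=\bI$ and
$\CC(\bx,\bI)$ is a fixed positive multiple of the identity, so that
$\id$ is a weak solution that satisfies \eqref{eq:SV}. Second, there
are weak solutions $\bv_m\in\AD$, $\bv_m\ne\id$, which are $C^\infty$
diffeomorphisms of $\Omc$ and satisfy
\[
\|\bC_{\bv_m}-\bI\|_{\BMO(\Om)}\to0 .
\]
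\end{theorem}

\begin{remark}
1.~In (a), \eqref{eq:T} holds with $\kappa=0$. It also holds with any
$\kappa\in(0,1)$ if $\omega(1/\det\bC)$ is added to its right side.

2.~In (b) every deformation is in tension. Hence the radius in
\cite[Theorem~5.1]{SS20} cannot, in general, be chosen independently of
$X$.

3.~These materials are inhomogeneous and are not claimed to be
polyconvex. We do not know whether homogeneity or polyconvexity can
replace \eqref{eq:T}.
\end{remark}

We first balance a small deformation by a fictitious uniaxial stress.
We then concentrate that stress in thin fibers, in which the strain is
made extreme by a logarithmically slow transverse contraction or
expansion. The fibers resemble the Mikado flows of Daneri \&
Sz\'ekelyhidi~\cite{DS17}. Finally, we alter the stored energy so that
it supplies the required stress.

Put $\varsigma:=-1$ in case (a) and $\varsigma:=1$ in case (b). Fix
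$0\le\sigma_1\in C_c^\infty(\Psym_3)$ that equals $\frac14|\bC-\bI|^2$
near $\bI$. For a small $\mu>0$ let
\[
\sigma_0(\bC):=\tfrac12\tr\bC+\mu\sigma_1(\bC),\qquad
\bK_0:=2D\sigma_0,\qquad |\bK_0-\bI|\le\tfrac14 .
\]
For a unit vector $\ba$ we write $\Pi_{\ba}:=\bI-\ba\otimes\ba$.

\subsection{A Small Deformation}

\begin{lemma}\label{lem:ambient}
There are $\mu,c_*,C>0$, disjoint balls $B^1,B^2\Subset\Om$, functions
$0\le b_i\in C_c^\infty(B^i)$, and unit vectors $\ba_i^m$ ($i=1,2$;
$m\ge1$) with the following property. For each $m$ and all
sufficiently small $\eps>0$ there is a smooth diffeomorphism $\ov$ of
$\Omc$, equal to $\id$ on $\partial\Om$, such that $\oF:=\grad\ov$ and
$\bq_i:=\oF^{-1}\ba_i^m$ satisfy $|\oF-\bI|\le C\eps$,
\begin{equation}\label{eq:ambient}
\Div\Big(\oF\Big[\bK_0(\bC_\ov)
+\varsigma\eps\sum_ib_i\,\bq_i\otimes\bq_i\Big]\Big)=\mathbf0,
\end{equation}
and, at every point of $B^i$ and for all $t\in\R$,
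\begin{equation}\label{eq:sep}
\dist\big(\oF^\T(\bI+t\Pi_{\ba_i^m})\oF,\ \sL_i^m\big)\ge c_*\eps,\qquad
\sL_i^m:=\{\bI+t'\Pi_{\ba_i^l}:t'\in\R,\ l>m\}.
\end{equation}
\end{lemma}

\begin{proof}
The linearization of \eqref{eq:ambient} is the Lam\'e system
\[
\Div\Big(\grad\bw+\mu\big(\grad\bw+(\grad\bw)^\T\big)
+\varsigma\sum_ib_i\,\ba_i\otimes\ba_i\Big)=\mathbf0,\qquad
\bw=\mathbf0\text{ on }\partial\Om .
\]
The implicit function theorem in $C^{2,\alpha}$ and Schauder theory give
a smooth solution $\ov=\id+\eps\bw+O(\eps^2)$ of \eqref{eq:ambient}.

Let $B^i$ have center $\bp^i:=(-1)^ih(1,1,1)$ and radius $h/10$, and let
$b_i$ be radial about $\bp^i$ with integral one. Suppose first that
$\mu=0$ and $\ba_i=\bee_i$. Then $w_3=0$. For $j=1,2$, the mean-value
property gives
$w_j(\bx)=-\varsigma\,\partial_{p_j}\mathcal G(\bx,\bp^j)$ outside $B^j$,
where $\mathcal G$ is the Green function of $\Om$. Thus
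\[
\partial_3w_j(\bx)=\frac{3\varsigma z_3z_j}{4\pi|\bz|^5}+O(1),
\qquad\bz=\bx-\bp^j .
\]
For a small fixed $h$ and some $c_*\in(0,1)$ it follows that
\begin{equation}\label{eq:shear}
|\partial_3w_j+\partial_jw_3|>2c_*\ \text{ on }\overline{B^i},
\qquad j=3-i .
\end{equation}
By continuity this persists for a small fixed $\mu>0$ and all $\ba_i$
near $\bee_i$. Among these choose distinct $\ba_i^m\ne\bee_i$ that are
orthogonal to $\bee_3$ and converge to $\bee_i$.

Fix $m$, and write $\Pi=\Pi_{\ba_i^m}$ and $\Pi'=\Pi_{\ba_i^l}$, $l>m$.
Suppose that $\bZ:=\oF^\T(\bI+t\Pi)\oF-\bI-t'\Pi'$ satisfies
$|\bZ|<c_*\eps$ at a point of $B^i$. Then
$c_m|t|\le|t\Pi-t'\Pi'|\le C\eps(1+|t|)$, with $c_m>0$ independent of
$l$. Hence $t=O(\eps)$ and
\[
\bZ=\eps\big(\grad\bw+(\grad\bw)^\T\big)+t\Pi-t'\Pi'+O(\eps^2).
\]
The $(j,3)$ entries of $\Pi$ and $\Pi'$ vanish, so this contradicts
\eqref{eq:shear} when $\eps$ is small.
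\end{proof}

\subsection{Concentration of the Stress in Fibers}

\begin{lemma}\label{lem:fiber}
Let $\ov$ be as in Lemma~\ref{lem:ambient}, with $\eps$ small. Let
$\lambda_0\in(0,1)$ in case (a) and $\lambda_0>1$ in case (b). For every
$\eta\in(0,\eta_0)$ there are a smooth diffeomorphism $\bv$ of $\Omc$,
equal to $\ov$ outside $B^1\cup B^2$, and a field
$\bP\in C_c^\infty(B^1\cup B^2;\Sym_3)$ such that
\[
\Div\big(\grad\bv\,[\bK_0(\bC_\bv)+\bP]\big)=\mathbf0,\qquad
\|\bC_\bv-\bI\|_{\BMO(\Om)}\le C(\eps+\eta).
\]
Moreover, the following hold on $B^i$.
\begin{enumerate}
\item $|\bC_\bv-\oF^\T(\bI+(\lambda^2-1)\Pi_{\ba_i^m})\oF|\le C\eta$ for
some function $\lambda>0$.
\item $\bP=\varsigma\alpha\,\bq_i\otimes\bq_i+\bR$, where
$0\le\alpha\le\exp(C(1+\lambda_0^2)/\eta)$ and
$|\grad\bv\,\bq_i|\le2$. Wherever $\alpha\ne0$, the singular values of
$\grad\bv$ are within a factor $C$ of $1,\lambda_0,\lambda_0$.
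\item In case (a), $|\bR|\le C\eta(1+|(\grad\bv)^{-1}|)$ and
$|\grad\bv\,\bR\,(\grad\bv)^\T|\le C\eta$. In case (b), $|\bR|\le C\eta$.
\end{enumerate}
The constants $\eta_0$ and $C$ do not depend on $m$, $\eps$, $\eta$, or
$\lambda_0$.
\end{lemma}

\begin{proof}
The two balls are treated separately, so we fix $i$. We regard all
fields as functions of $\by=\ov(\bx)$, and we use orthonormal
coordinates $\by=(y_1,\by')\in\R\times\R^2$ whose first axis is
$\ba_i^m$. A symmetric matrix will be described by its blocks
$(s,\bc,\bA)\in\R\times\R^2\times\Sym_2$. Define
\[
\bT_1(\bF):=\frac{2\mu\,\bF\,D\sigma_1(\bF^\T\bF)\,\bF^\T}{\det\bF},
\qquad(s^0,\bc^0,\bA^0):=\frac{\oF\,\oF^\T}{\det\oF},\qquad
\beta:=\frac{\eps b_i}{\det\oF}.
\]
By \eqref{eq:ambient} and the Piola identity,
$\Sigma:=(s^0+\varsigma\beta,\bc^0,\bA^0)+\bT_1(\oF)$ is divergence free
in $\ov(B^i)$.

\smallskip
\emph{Step 1: The deformation.}
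Let $\chi\in C_c^\infty(\ov(B^i);[0,1])$ equal one near the support of
$\beta$. Fix a smooth nondecreasing function $\ell_*$ that equals $0$ on
$(-\infty,0]$ and $1$ on $[1,\infty)$. For $\xi\in[-2,2]^2$ and
$\rho=|\xi|$ put
\[
r_0:=e^{-(1+\lambda_0^2)/\eta},\qquad
\ell(\rho):=\ell_*(\log\rho/\log r_0),
\]
and define $\lambda=\lambda(\by,\xi)>0$ by
\[
\lambda=1-(1-\lambda_0)\chi(\by)\ell(\rho)\ \text{ in case (a)},\qquad
\lambda^2=1+(\lambda_0^2-1)\chi(\by)\ell(\rho)\ \text{ in case (b)}.
\]
In both cases
\begin{equation}\label{eq:slow}
(1+\lambda)\big(\rho|\lambda_\rho|+\rho^2|\lambda_{\rho\rho}|\big)
\le C\eta .
\end{equation}
The map $\bg(\by,\xi):=\lambda\xi$ has $\xi$-gradient
\[
\bG=\lambda\big(\bI+\gamma\,\xi\otimes\xi/\rho^2\big),\qquad
\gamma:=\rho\lambda_\rho/\lambda .
\]
Here $0\le\gamma\le C\eta/\lambda$ in case (a) and $|\gamma|\le C\eta$
in case (b). Thus $\bg(\by,\cdot)$ is a diffeomorphism of the square,
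and it is the identity for $\rho\ge1$. We extend $\lambda$ and
$\bg-\xi$ periodically in $\xi$ and set
\[
\Psi(\by):=\big(y_1,\,N^{-1}\bg(\by,N\by')\big),\qquad
\bv:=\Psi\circ\ov .
\]
The number $N$ is chosen last, and the constants in $O(1/N)$ may depend
on all the other parameters. With $\xi=N\by'$ and
$\widehat\bG:=\diag(1,\bG)$ we have $\grad\Psi=\widehat\bG+O(1/N)$. For
large $N$, $\Psi$ is a local diffeomorphism that is the identity
outside a compact subset of $\ov(B^i)$, and hence is a diffeomorphism.
By \eqref{eq:slow}, $\bG^2=\lambda^2\bI+O(\eta)$, which gives (1). Also
$\grad\bv\,\bq_i=\ba_i^m+O(1/N)$.

In view of (1), the $\BMO$ bound will follow if we show that
$\bZ:=(\lambda^2-1)\oF^\T\Pi_{\ba_i^m}\oF$, extended by zero, has norm at
most $C\eta$. Now $\rho=\dist(N\by',4\mathbb Z^2)$, and \eqref{eq:slow}
gives
\[
|\bZ|\le C\eta\log_+(1/\rho),\qquad
|\grad\bZ|\le C\eta N/\rho+C',
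\]
with $C'$ independent of $N$. The first bound shows that the average of
$|\bZ|$ over $\Om$, or over a cube of side at least $1/N$, is at most
$C\eta$. On a cube of side $r<1/N$ the average of $N/\rho$ is at most
$C/r$, since $\rho/N$ is the distance from $\ov(\bx)$ to a lattice of
parallel lines. By Poincar\'e's inequality the mean oscillation of
$\bZ$ on such a cube is at most $C\eta+CC'/N$, as required.

\smallskip
\emph{Step 2: The stress in one cell.}
Let $\nu(\xi)$ be smooth and periodic, have mean one, be supported in
$\{\rho<r_0\}$, and satisfy $0\le\nu\le Cr_0^{-2}$. As a function of
$\zeta=\bg(\by,\xi)$ define
\[
\Sigma^0(\by,\zeta):=\Big(\frac{s^0+\varsigma\beta\nu(\xi)}{\det\bG},\
\frac{\bG\bc^0}{\det\bG},\ \bA^0\Big).
\]
By the Piola identity this field is divergence free with respect to
$(0,\grad_\zeta)$. A change of variables shows that its mean in $\zeta$
is $(s^0+\varsigma\beta,\bc^0,\bA^0)$.

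Next let $\bD_\lambda:=\diag(1,\lambda,\lambda)$. Since $\sigma_1$ has
compact support, there is a fixed compact interval
$I_*\subset(0,\infty)$ such that
$\bT_1(\bD_\lambda\oF)=\bT_1(\widehat\bG\oF)=\mathbf0$ when
$\lambda\notin I_*$. Regard
$(s,\bc,\bA):=\bT_1(\bD_\lambda\oF)-\bT_1(\oF)$ as a function of $\zeta$
in the square. It vanishes for $|\zeta|\ge1$. By \eqref{eq:slow}, its
$\zeta$-derivatives of order $k=1,2$ are bounded by
$C\eta|\zeta|^{-k}$, and they vanish where $\lambda\notin I_*$. With
$\perp$ denoting rotation by a right angle, put
\[
\Sigma^1:=\Big(\tfrac12\operatorname{div}_\zeta(s\zeta),\
\grad_\zeta^\perp(\bc\cdot\zeta^\perp),\
\cof\grad_\zeta^2\big(\tfrac12\zeta\cdot(\cof\bA)\zeta\big)\Big),
\]
extended periodically. This field has mean zero and is divergence free
in $\zeta$. The terms in which no derivative falls on $(s,\bc,\bA)$ add
up to $(s,\bc,\bA)$. Consequently,
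\begin{equation}\label{eq:T1}
\bT_1(\oF)+\Sigma^1=\bT_1(\widehat\bG\oF)+O(\eta),
\end{equation}
and the error vanishes where $\lambda\notin I_*$.

\smallskip
\emph{Step 3: Exact equilibrium.}
The symmetric field $\Theta:=\Sigma^0+\bT_1(\oF)+\Sigma^1-\Sigma$ is
smooth and vanishes where $\chi(\by)=0$. In $\zeta$ it is periodic, has
mean zero, and is divergence free. For a symmetric field $\Xi$, the
field $(\inc\Xi)_{jk}:=\epsilon_{jpq}\epsilon_{krs}
\partial_p\partial_r\Xi_{qs}$ is symmetric and divergence free. Let
$\inc_\zeta$ be the same operator with $(0,\grad_\zeta)$ in place of
$\grad$. Fourier series show that
$\inc_\zeta\inc_\zeta\Theta=\Delta_\zeta^2\Theta$. Hence
$\Xi:=\Delta_\zeta^{-2}\inc_\zeta\Theta$ satisfies
$\inc_\zeta\Xi=\Theta$, and
\[
\Sigma_N(\bz):=\Sigma(\bz)+N^{-2}\inc\big[\Xi(\bz,N\bz')\big]
=\Sigma(\bz)+\Theta(\bz,N\bz')+O(1/N)
\]
is symmetric and divergence free. Define $\bP$ on $B^i$ by
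\[
\bK_0(\bC_\bv)+\bP:=(\det\grad\bv)(\grad\bv)^{-1}\,
\Sigma_N(\bv)\,(\grad\bv)^{-\T}.
\]
Then $\bP$ has compact support in $B^i$, and the Piola identity gives
the equilibrium equation.

At $\bz=\Psi(\by)$ we have $N\bz'=\bg(\by,N\by')$ and
$\bz=\by+O(1/N)$. We substitute the definition of $\Sigma^0$ and
\eqref{eq:T1}. The result is
$\bP=\varsigma\alpha\,\bq_i\otimes\bq_i+\bR$, where
$\alpha=\eps b_i\nu$ and, for large $N$,
\[
\bR=(\det\oF)\,\oF^{-1}\big(0,\mathbf0,(\det\bG)\bG^{-1}\bA^0\bG^{-1}
-\bA^0\big)\oF^{-\T}+O(\eta).
\]
Where $\alpha\ne0$ we have $\bG=\lambda_0\bI$, which proves (2). In the
polar frame of $\xi$,
\[
(\det\bG)\bG^{-1}\bA^0\bG^{-1}-\bA^0
=\diag\Big(-\frac{\gamma}{1+\gamma}A^0_{11},\ \gamma A^0_{22}\Big).
\]
Since $\lambda$ is an eigenvalue of $\bG$, we have
$1/\lambda\le C|(\grad\bv)^{-1}|$, and both bounds on $|\bR|$ follow. In
case (a), $\lambda\le1$ and $\bG=\lambda\bI+O(\eta)$. Hence
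$(\det\bG)\bA^0-\bG\bA^0\bG=O(\eta)$, which gives the remaining bound
in (3).
\end{proof}

\subsection{The Stored Energy}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $m=1,2,\dots$ in turn we choose a small $\eps_m\le2^{-m}$ and then a
number $\lambda_m$. We apply Lemmas~\ref{lem:ambient}
and~\ref{lem:fiber} with $\eps=\eps_m$, $\eta=\eps_m^4$, and
$\lambda_0=\lambda_m$. This gives $\bv_m$, $\bP_m$, $\alpha_m$, and
$\bC_m:=\bC_{\bv_m}$, with $\|\bC_m-\bI\|_{\BMO(\Om)}\le C\eps_m$. We
require that $\lambda_m\to0$ in case (a) and that $\lambda_m\to\infty$
in case (b).

Put $d_m:=c_*\eps_m/8$. On $B^i$, \eqref{eq:sep} and
Lemma~\ref{lem:fiber}(1) give
\[
\dist(\bC_m,\sL_i^m)\ge4d_m,\qquad
\dist(\bC_l,\sL_i^m)\le C\eps_l(1+|\bC_l|)\quad(l>m).
\]
Each $\bC_m$ is bounded. Thus, if $\eps_l$ is small enough in terms of
the preceding choices, then $|\bC_l-\bC_m|\ge3d_m$ for all $m<l$. Note
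also that $\bI\in\sL_i^m$. Therefore, at each $\bx\in B^1\cup B^2$, the
closed balls of radius $d_m$ about $\bC_m(\bx)$ are pairwise disjoint
and do not contain $\bI$.

Let $\vartheta:\Sym_3\to[0,1]$ be smooth, be supported in the unit
ball, and equal one near $\mathbf0$. Let
$r=r_m(\bx):=d_m\min\{1,\lambda_{\min}(\bC_m(\bx))\}$, and define
\[
\sigma^m(\bx,\bC):=\frac{r^2}2\,
\vartheta\Big(\frac{\bC-\bC_m}r\Big)
\arctan\Big(\frac{\bP_m:(\bC-\bC_m)}{r^2}\Big),\qquad
\sigma:=\sigma_0+\sum_{m\ge1}\sigma^m .
\]
For each $\bx$ the functions $\sigma^m(\bx,\cdot)$ have disjoint
supports, and they vanish if $\bx\notin B^1\cup B^2$. On the support of
$\sigma^m$,
\begin{equation}\label{eq:bump}
\tfrac12\bC_m\le\bC\le\tfrac32\bC_m,\qquad
2D\sigma^m=t\,\bP_m+O(d_m)\ \text{ for some }t\in[0,1].
\end{equation}
There we also have $|\sigma^m|\le r^2\le\frac12\tr\bC$, and so
$\sigma\ge0$.

Let $\mathcal K\subset\Psym_3$ be compact. If the support of
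$\sigma^m(\bx,\cdot)$ meets $\mathcal K$, then $\bC_m(\bx)$ lies in a
compact subset of $\Psym_3$ that depends only on $\mathcal K$. For large
$m$, parts (2) and (3) of Lemma~\ref{lem:fiber} then give
\[
\alpha_m(\bx)=0,\qquad r\ge c_{\mathcal K}\eps_m,\qquad
|\bP_m(\bx)|\le C_{\mathcal K}\eps_m^4\le r^2 .
\]
Hence $|D^k\sigma^m|\le C|\bP_m|r^{-3}\le C_{\mathcal K}\eps_m$ for
$k\le3$. The series therefore converges, together with three
$\bC$-derivatives, uniformly on $\Omc\times\mathcal K$, and
Hypothesis~\ref{hyp:W} holds. Termwise differentiation gives
$\bK(\bx,\bI)=\bI$, $\CC(\bx,\bI)=2\mu\,\mathrm{Id}$, and
$\bK(\bx,\bC_m(\bx))=\bK_0(\bC_m(\bx))+\bP_m(\bx)$. Thus each $\bv_m$ is
a weak solution, and $\bv_m\ne\id$ because $\bC_m\ne\bI$ on $B^1$.

It remains to verify (a) and (b). Both are clear outside the supports
of the $\sigma^m$. On the support of $\sigma^m$, \eqref{eq:bump} shows
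that $\bF(\grad\bv_m)^{-1}$ has operator norm at most $\sqrt{3/2}$. In
particular $|\bF\bq_i|^2\le6$. Lemma~\ref{lem:fiber} and
\eqref{eq:bump} now give, with $M$ independent of $m$,
\begin{align*}
-M-6\alpha_m\le\tau_1&\le\tau_3\le M(1+|\bC|)&&\text{in case (a)},\\
0<\tau_1&\le\tau_3\le M|\bC|+6\alpha_m&&\text{in case (b)}.
\end{align*}
In case (a), $6\alpha_m\le\exp(C\eps_m^{-4})$, and $\alpha_m\ne0$ only
where $\det\bC\le C\lambda_m^4$. We choose $\lambda_m$ so small that
$\exp(C\eps_m^{-4})\le\omega(1/(C\lambda_m^4))$. In case (b),
$6\alpha_m\le\exp(C\lambda_m^2\eps_m^{-4})$, and $\alpha_m\ne0$ only
where $|\bC|\ge c\lambda_m^2$. We choose $\lambda_m$ so large that
$C\eps_m^{-4}\le c\,\omega(c\lambda_m^2)$. This completes the proof.
\end{proof}

\appendix
\section{A Test Field}

We construct here the field that was used in Lemma~\ref{lem:stress}.
The use of a Monge--Amp\`ere equation to produce test fields for
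positive tensors follows Serre~\cite{Se18}. Related Lipschitz
constructions for small sets are due to Alberti, Cs\"ornyei, \&
Preiss~\cite{ACP05}. We include a proof of the precise statement that we
need, without any claim of priority for it.

\begin{lemma}\label{lem:field}
For $\kappa\in(0,1)$ let
$\Gamma_\kappa:=\{\bP\in\Sym_n:\lambda_{\min}(\bP)\ge
\kappa\lambda_{\max}(\bP)\}$. There are $\theta,C>0$, depending only on
$n$ and $\kappa$, with the following property. For every compact
$Z\subset\R^n$ with $|Z|<\theta$ there is a $\bpsi\in C_c^1(B_3;\R^n)$
such that $|\grad\bpsi|\le C$ and, for all $\bP\in\Gamma_\kappa$,
\[
\bP:\grad\bpsi\ge0\ \text{ on }Z,\qquad
\bP:\grad\bpsi\ge|\bP|\ \text{ on }Z\cap B_1 .
\]
\end{lemma}

\begin{proof}
Note that every $\bP\in\Gamma_\kappa$ is positive semidefinite. Choose a
smooth $h:\R^n\to(0,1]$ with $h=1$ on $Z$ and $\int_{\R^n}h<2\theta$,
and consider the problem
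\[
\det\grad^2g(\bz)=h\big(\bz+\grad g(\bz)\big)\ \text{ in }B_5,\qquad
g=0\ \text{ on }\partial B_5 .
\]
Caffarelli, Nirenberg, \& Spruck~\cite[Theorem~7.1]{CNS84} prove that,
on a ball, the Dirichlet problem for $\det\grad^2g=F(\bz,g,\grad g)$,
with $F$ smooth and positive, has a convex solution that is smooth up
to the boundary whenever there is a smooth, strictly convex subsolution
with the same boundary values. Here $\frac12(|\bz|^2-25)$ is such a
subsolution.

The map $Y(\bz):=\bz+\grad g(\bz)$ is one-to-one and $\det\grad Y\ge1$.
Hence
\[
|\grad g(B_5)|=\int_{B_5}h(Y(\bz))\,d\bz<2\theta .
\]
Aleksandrov's maximum principle and convexity then give
$|g|+|\grad g|\le C\theta^{1/n}$ on $\overline B_4$. For small $\theta$,
Brouwer's theorem shows that $Y(\overline B_4)\supset B_3$. Define a
smooth function $f$ on $B_3$ by
$f(Y(\bz)):=g(\bz)+\frac12|\grad g(\bz)|^2$. Then
\[
\grad f(Y(\bz))=\grad g(\bz),\qquad
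\grad^2f(Y(\bz))=\grad^2g(\bz)\big(\bI+\grad^2g(\bz)\big)^{-1}.
\]
Thus $\mathbf0\le\grad^2f\le\bI$ and $|f|+|\grad f|\le C\theta^{1/n}$.
If $Y(\bz)\in Z$, then $\det\grad^2g(\bz)=1$, so $\grad^2g(\bz)$ has an
eigenvalue that is at least one. Therefore, on $Z\cap B_3$,
\[
\Delta f\ge\tfrac12,\qquad
\bP:\grad^2f\ge\frac\kappa{2n}\tr\bP\quad(\bP\in\Gamma_\kappa).
\]

Put $q(\by):=4-|\by|^2+(6n/\kappa)f(\by)$, and fix $\theta$ so small
that $(6n/\kappa)|f|\le1$. Then $q\ge2$ on $B_1$ and $q<0$ for
$|\by|>\sqrt5$. Moreover, $\bP:\grad^2q\ge\tr\bP\ge|\bP|$ on
$Z\cap B_3$. The field $\bpsi:=q_+^2\grad q$ has gradient
\[
\grad\bpsi=q_+^2\grad^2q+2q_+\grad q\otimes\grad q,
\]
and so it has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF84} E.~Acerbi and N.~Fusco, Semicontinuity problems in the
calculus of variations, \emph{Arch. Ration. Mech. Anal.} \textbf{86}
(1984), 125--145.

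\bibitem{ACP05} G.~Alberti, M.~Cs\"ornyei, and D.~Preiss, Structure of
null sets in the plane and applications, in \emph{European Congress of
Mathematics}, Eur. Math. Soc., Z\"urich, 2005, 3--22.

\bibitem{Ba02} J.~M. Ball, Some open problems in elasticity, in
\emph{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002,
3--59.

\bibitem{CNS84} L.~Caffarelli, L.~Nirenberg, and J.~Spruck, The
Dirichlet problem for nonlinear second-order elliptic equations I.
Monge--Amp\`ere equation, \emph{Comm. Pure Appl. Math.} \textbf{37}
(1984), 369--402.

\bibitem{Ca17} J.~Campos Cordero, Boundary regularity and sufficient
conditions for strong local minimizers, \emph{J. Funct. Anal.}
\textbf{272} (2017), 4513--4587.

\bibitem{CK26} J.~Campos Cordero and J.~Kristensen, G{\aa}rding
inequalities, uniqueness and full regularity for small data,
arXiv:2612.29790.

\bibitem{DS17} S.~Daneri and L.~Sz\'ekelyhidi, Jr., Non-uniqueness and
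h-principle for H\"older-continuous weak solutions of the Euler
equations, \emph{Arch. Ration. Mech. Anal.} \textbf{224} (2017),
471--514.

\bibitem{FS84} E.~B. Fabes and D.~W. Stroock, The $L^p$-integrability of
Green's functions and fundamental solutions for elliptic and parabolic
equations, \emph{Duke Math. J.} \textbf{51} (1984), 997--1016.

\bibitem{FJM02} G.~Friesecke, R.~D. James, and S.~M\"uller, A theorem on
geometric rigidity and the derivation of nonlinear plate theory from
three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} \textbf{55}
(2002), 1461--1506.

\bibitem{GRS} A.~Guerra, B.~Rai\c t\u a, and M.~Schrecker, Compensation
phenomena for concentration effects via nonlinear elliptic estimates,
arXiv:2112.10657.

\bibitem{Jo72} F.~John, Uniqueness of non-linear elastic equilibrium for
prescribed boundary displacements and sufficiently small strains,
\emph{Comm. Pure Appl. Math.} \textbf{25} (1972), 617--634.

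\bibitem{JN61} F.~John and L.~Nirenberg, On functions of bounded mean
oscillation, \emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 415--426.

\bibitem{Jo80} P.~W. Jones, Extension theorems for BMO, \emph{Indiana
Univ. Math. J.} \textbf{29} (1980), 41--66.

\bibitem{KT03} J.~Kristensen and A.~Taheri, Partial regularity of strong
local minimizers in the multi-dimensional calculus of variations,
\emph{Arch. Ration. Mech. Anal.} \textbf{170} (2003), 63--89.

\bibitem{Lo13} A.~Lorent, On functions whose symmetric part of gradient
agree and a generalization of Reshetnyak's compactness theorem,
\emph{Calc. Var. Partial Differential Equations} \textbf{48} (2013),
625--665.

\bibitem{MV88} O.~Martio and J.~V\"ais\"al\"a, Elliptic equations and
maps of bounded length distortion, \emph{Math. Ann.} \textbf{282}
(1988), 423--443.

\bibitem{Ri93} S.~Rickman, \emph{Quasiregular Mappings}, Springer,
Berlin, 1993.

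\bibitem{Ro25} P.~Rosakis, Uniqueness for some mixed problems of
nonlinear elastostatics, arXiv:2504.09600.

\bibitem{Se18} D.~Serre, Divergence-free positive symmetric tensors and
fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
\textbf{35} (2018), 1209--1234.

\bibitem{SiS18} J.~Sivaloganathan and S.~J. Spector, On the uniqueness
of energy minimizers in finite elasticity, \emph{J. Elasticity}
\textbf{133} (2018), 73--103.

\bibitem{SS19} D.~E. Spector and S.~J. Spector, Uniqueness of
equilibrium with sufficiently small strains in finite elasticity,
\emph{Arch. Ration. Mech. Anal.} \textbf{233} (2019), 409--449.

\bibitem{SS20} D.~E. Spector and S.~J. Spector, BMO and elasticity:
Korn's inequality; local uniqueness in tension, arXiv:2004.02368.

\bibitem{SS21} D.~E. Spector and S.~J. Spector, Taylor's theorem for
functionals on BMO with application to BMO local minimizers,
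\emph{Quart. Appl. Math.} \textbf{79} (2021), 409--417.

\end{thebibliography}

\end{document}
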